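\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\inv}{^{-1}}
\newcommand{\ph}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\numberwithin{equation}{section}

\begin{document}

\title{Invariant rational functions of noncommuting variables}
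\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the noncommutative Noether problem for all linear groups over all fields. If $G$ is any subgroup of $\GL_d(k)$, with $d\ge2$, then the $G$-invariant rational functions of $d$ noncommuting variables form a free skew field. Its rank is $|G|(d-1)+1$ if $G$ is finite and is countably infinite otherwise. This was known for finite groups whose order is invertible in $k$. For finite groups over $\C$ we also show that, away from the singularities of the free generators, every invariant analytic nc-function is uniquely an analytic nc-function of these generators.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The symmetric rational functions of $d$ commuting variables form a field of rational functions in $d$ new variables, the elementary symmetric polynomials. Noether asked whether something similar holds for other groups. In general it does not, either over $\mathbb Q$ \cite{swan} or over $\C$ \cite{saltman}. Polynomials in noncommuting variables behave more uniformly. Wolf \cite{wolf} proved that the symmetric ones form a free algebra on infinitely many generators. Lane \cite{lane} and Kharchenko \cite{khar} then showed that the invariants of \emph{any} group of linear substitutions, over \emph{any} field, form a free algebra.

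Agler and Young \cite{AY} began the extension of this theory beyond polynomials. They expressed each bounded symmetric analytic function on the noncommutative biball as a function of
\begin{equation}\label{AYcoord}
u,\ v^2,\ vuv,\ vu^2v,\ \dots,\qquad\text{where } u=\tfrac12(x_1+x_2),\quad v=\tfrac12(x_1-x_2).
\end{equation}
Finite groups acting on the row ball were treated in \cite{CPT}; see also \cite{lu} for Lie groups. The functions \eqref{AYcoord} satisfy no polynomial relation, but they cease to be independent once division is allowed:
\[
vu^{j+1}v=(vuv)(v^2)\inv(vu^jv).
\]
Thus three of them suffice generically, a phenomenon that underlies the work of Agler, McCarthy and Young \cite{AMY} on symmetric functions on general domains in two variables.

This raises the question whether the invariants of a linear group always admit coordinates that satisfy no \emph{rational} relation. It is the noncommutative form of Noether's problem. Klep, Pascoe, Podlogar and Vol\v{c}i\v{c} \cite{KPPV} gave a positive answer for a class of finite solvable groups. The strongest result to date is that of Derksen and Vol\v{c}i\v{c} \cite{DV}, who gave a positive answer for all finite groups whose order is invertible in the ground field. Their argument uses both complete reducibility and finiteness. It does not cover symmetric functions of $d$ variables in characteristic $p\le d$, nor any infinite group, such as the orthogonal or special linear groups over $\C$.

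We remove both restrictions, so that the theorem of Lane and Kharchenko acquires a rational counterpart of the same generality. The following statement is proved as Theorem \ref{main}.

\begin{theorem}\label{main1}
Let $k$ be a field, let $d\ge2$ and let $G$ be a subgroup of $\GL_d(k)$. The $G$-invariant rational functions of $d$ noncommuting variables over $k$ form a free skew field. Its rank is $|G|(d-1)+1$ if $G$ is finite, and is countably infinite if $G$ is infinite.
\end{theorem}

No reductivity is assumed, and the polynomial invariants need not generate the rational ones. For instance, $\GL_d(\C)$ has no nonconstant polynomial invariant at all.

Like \cite{DV}, we start from a linear version of the Schreier transversal, a device brought to free algebras by Lewin \cite{lewin69}. In the modular case there may be no transversal that is stable under $G$. We work instead along a composition series of the free algebra and extract generators one factor at a time, somewhat as in Miyata's theorem on triangular groups in commuting variables \cite{miyata}. A derivation shows that the generators are free. For infinite groups a separate argument is needed to show that they generate, and its ingredients are prepared in Sections \ref{deriv} and \ref{covar}.

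In Section \ref{analytic} we return to analytic functions. Let $G\subset\GL_d(\C)$ be finite and let $S$ be the map whose components are the free generators. For any invariant nc-domain $\Delta$ that avoids a certain determinantal hypersurface we construct an nc-domain $\Omega$ in finitely many variables such that each invariant analytic nc-function $\ph$ on $\Delta$ has exactly one factorization
\[
\begin{array}{ccccc}
\Delta & & \stackrel{S}{\longrightarrow} & & \Omega\\
 & {\scriptstyle\ph}\searrow & & \swarrow{\scriptstyle\Phi} & \\
 & & \bigcup_n\Mat_n(\C) & &
\end{array}
\]
with $\Phi$ an analytic nc-function. Unlike the factorization in \cite{AY}, this one carries no bound on $\Phi$.

Some hypothesis on the action is needed in Theorem \ref{main1}: a nonlinear involution of the free skew field on two generators can have a fixed skew field that is not free \cite{DV}.

\section{nc-Rational functions}\label{rational}

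Throughout, $k$ is a field and tensor products are taken over $k$. Let $V$ be a vector space with basis $x_1,\dots,x_d$, and let
\[
A=k\langle x_1,\dots,x_d\rangle=\bigoplus_{n\ge0}V^{\otimes n}.
\]
The \emph{free skew field} $M$ is the universal skew field of fractions of $A$, and its elements are the \emph{nc-rational functions}. Free skew fields on arbitrary sets of variables are defined in the same way. The cardinality of the set is determined by the skew field \cite[Section 5.8]{cohnSF} and is called its \emph{rank}. A family in a skew field is \emph{free} if the skew subfield that it generates over $k$ is the free skew field on that family. For subspaces $X,Y$ of $M$ we write $XY$ for the span of their products.

A matrix over $A$ is \emph{linear} if it has the form $P=P_0+\sum_iP_ix_i$, where the $P_i$ are matrices over $k$. We use three standard facts.

\begin{enumerate}
\item[(R1)] \cite[Chapter 7]{cohnFIR}, \cite{CR}. A homomorphism from $A$ to a $k$-algebra extends uniquely to $M$ if it takes every linear matrix that is invertible over $M$ to an invertible matrix. Every element of $M$ has the form $cP\inv b$, where $P$ is such a linear matrix, $c$ is a row over $k$ and $b$ is a column over $k$. The same holds for any set of variables.

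\item[(R2)] \cite{lewin74}. Give the free group $F$ on $x_1,\dots,x_d$ a bi-invariant total order. Then the inclusion of $A$ in the skew field $k((F))$ of series with well-ordered support extends to $M$. We write $\nu(r)\in F$ for the least element of the support of $r\neq0$. Thus $\nu(rr')=\nu(r)\nu(r')$.

\item[(R3)] \cite{amitsur}, \cite{KVV}. Let $\mathcal O_n$ be the ring of polynomials in the entries of $d$ generic $n\times n$ matrices. The elements $cP\inv b$ for which $P$ is invertible at these matrices form a subring of $M$, and substitution defines on it a homomorphism $\ev_n$ into $\Mat_n(\operatorname{Frac}\mathcal O_n)$. Given finitely many nonzero elements of $M$, there is an $n$ such that $\ev_n$ is defined and nonzero at all of them. An identity between rational expressions that holds in $M$ holds at each tuple of matrices where the expressions are defined.
\end{enumerate}

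By (R1) the action of $\GL(V)$ on $A$ extends to $M$. It also acts on $\mathcal O_n$, by the same linear substitutions in the $d$ matrices, and $\ev_n$ commutes with these actions.

\section{Derivations}\label{deriv}

Let $B$ be the $M$-bimodule $M\otimes V\otimes M$. There is a unique $k$-linear derivation
\[
\partial:M\to B\qquad\text{with}\qquad \partial x=1\otimes x\otimes 1\quad(x\in V).
\]
To see this, apply (R1) to the homomorphism
$x\mapsto\left[\begin{smallmatrix}x&1\otimes x\otimes1\\0&x\end{smallmatrix}\right]$ from $A$ to $\left[\begin{smallmatrix}M&B\\0&M\end{smallmatrix}\right]$.
By uniqueness, $\partial$ commutes with $\GL(V)$.

\begin{definition}
Let $K,K'$ be skew subfields of $M$ containing $k$. A family $(\omega_j)$ in $B$ is \emph{independent over $(K,K')$} if the map $\bigoplus_jK\otimes K'\to B$ that sends $a\otimes b$ in the $j$th summand to $a\omega_jb$ is injective. We then call the family a \emph{basis} of the bimodule it generates.
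\end{definition}

The next criterion belongs to the theory of universal derivations in \cite[Chapter 10]{schofield} and \cite[Section 5.8]{cohnSF}. We include a direct proof.

\begin{lemma}\label{criterion}
Let $K$ be a skew subfield of $M$ containing $k$ and let $(z_j)$ be a family in $K$. If $(\partial z_j)$ is independent over $(K,K)$ then $(z_j)$ is free.
\end{lemma}

\begin{proof}
Let $P=P_0+\sum_{j\neq0}P_jZ_j$ be an $n\times n$ linear matrix in new variables $Z_j$, and suppose that $P(z)v=0$ for a nonzero column $v$ over $K$. By (R1) it suffices to show that $P$ is singular over the free skew field on the $Z_j$.

Let $U$ be the smallest subspace of $k^n$ with $v\in U\otimes K$, and let $U'=P_0U+\sum_{j\ne0}P_jU$. Choose bases and regard the $P_j$ as maps from $U$ to $U'$. The entries $v_a$ of $v$ are then linearly independent over $k$.

Assume that $\dim U'\ge\dim U$. The map $P(z):U\otimes K\to U'\otimes K$ is not injective, so it is not surjective, and $uP(z)=0$ for some nonzero row $u$ over $K$. Apply $\partial$ to $P(z)v=0$ and multiply on the left by $u$ to obtain
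\[
\sum_{j\ne0}uP_j(\partial z_j)v=0.
\]
By independence, $\sum_a(uP_j)_a\otimes v_a=0$ for each $j\neq0$. Hence $uP_j=0$ for $j\ne0$, and so also $uP_0=0$. Since the ranges of the $P_j$ span $U'$, this forces $u=0$, a contradiction. Thus $\dim U'<\dim U$, and $P$ is singular over every skew field in which it is evaluated.
\end{proof}

The derivation also attaches a canonical system of linear equations to a rational function. The following lemma is a form of the uniqueness of minimal linear representations \cite{CR}.

\begin{lemma}\label{rigid}
Let $G\subset\GL(V)$ and let $r\in M$ span a $G$-stable subspace. There is a finite-dimensional $G$-stable subspace $Q$ of $M$, containing $1$ and $r$, such that the inclusion is the only left $A$-linear map $h:AQ\to M$ with $h(1)=1$.
\end{lemma}

\begin{proof}
Call a finite-dimensional subspace $Q\ni1$ \emph{closed} if $\partial Q\subset M\otimes V\otimes Q$. Write $r=cP\inv b$ as in (R1) and put $q=P\inv b$. Then $\partial q=-P\inv(\partial P)q$, so $1$ and the entries of $q$ span a closed subspace $Q_1$ containing $r$. Intersections of closed subspaces are closed, and $G$ permutes the closed subspaces. Hence there is a smallest closed subspace $Q$ containing $r$, and it is $G$-stable.

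Let $(q',q'')$ be a column whose entries form a basis of $Q_1$, those of $q''$ being a basis of $Q$. The right kernel over $M$ of $[P\ \ {-b}]$ is spanned by the column $(q,1)$, which is the image of $(q',q'')$ under an injective matrix over $k$. Composing with that matrix, we get a linear matrix $[R'\ R'']$ whose right kernel is spanned by $(q',q'')$. Write $R'=R'_0+\sum_iR'_ix_i$.

Let $u$ be a row over $M$ with $uR'=0$. Differentiation of $R'q'+R''q''=0$ gives
\[
u(\partial R')q'=-u(\partial R'')q''-uR''\partial q''\in M\otimes V\otimes Q.
\]
The entries of $q'$ are linearly independent modulo $Q$, so $uR'_i=0$ for $i\ge1$, and then also for $i=0$. The left kernel of $R'$ is therefore spanned by rows over $k$.

For such a row $u$ we have $uR''q''=0$. This relation has coefficients in $A$, so $uR''h(q'')=0$ as well. Thus $R''h(q'')$ is annihilated by the left kernel of $R'$, and so $R'p+R''h(q'')=0$ for some column $p$ over $M$. It follows that $h(q'')=q''a$ for some $a\in M$, and $h(1)=1$ gives $a=1$.
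\end{proof}

\section{Covariants}\label{covar}

From now on $d\ge2$, $G$ is a subgroup of $\GL(V)$ and $L=M^G$ is the skew field of invariants. If $W$ is a finite-dimensional $G$-module then $\Hom_k(W,M)$ is a right vector space over $M$ of dimension $\dim W$. A linear map $y:W\to M$ is a \emph{covariant of weight $\psi$}, where $\psi:G\to k^\times$ is a character, if
\[
\ga(y(w))=\psi(\ga)\,y(\ga w)\qquad(\ga\in G,\ w\in W).
\]
Equivalently, $y$ is a $G$-map from $W\otimes\psi$ to $M$. We begin with the classical argument of Artin.

\begin{lemma}\label{artin}
If $G$-maps $y_1,\dots,y_s:W\to M$ are right linearly independent over $L$ then they are so over $M$. In particular $\dim_L\Hom_G(W,M)\le\dim W$.
\end{lemma}

\begin{proof}
Take a nontrivial relation $\sum y_ic_i=0$ with fewest terms, scaled so that one coefficient is $1$. For $\ga\in G$ we also have $\sum y_i\ga(c_i)=0$. The difference of the two relations is shorter, so every $c_i$ lies in $L$.
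\end{proof}

Let $m$ be the order of the character $\det$ of $G$ if that order is finite, and let $m=1$ otherwise. Put
\[
\delta=\Big(\sum_{\sigma\in S_d}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(d)}\Big)^m,\qquad\chi={\det}^m .
\]
Then $\delta$ is a nonzero homogeneous polynomial of positive degree, and $\ga\delta=\chi(\ga)\delta$ for $\ga\in G$. The group $\Gamma$ of characters generated by $\chi$ is trivial or infinite cyclic. Define
\[
D=\bigoplus_{\psi\in\Gamma}D_\psi,\qquad D_\psi=\{r\in M:\ga r=\psi(\ga)r\text{ for all }\ga\in G\}.
\]
Elements of $D_\psi$ are called \emph{homogeneous of weight $\psi$}. We have $D_{\chi^n}=L\delta^n=\delta^nL$. Hence either $D=L$, which is the case for finite groups, or $D$ is a skew Laurent polynomial ring over $L$. In both cases $D$ is an Ore domain, and we write $\Dh$ for its skew field of fractions inside $M$.

Let $\cC$ be the class of $G$-modules isomorphic to subquotients of finite direct sums of the modules $V^{\otimes n}\otimes\psi$, with $n\ge0$ and $\psi\in\Gamma$. It is closed under tensor products. It is also closed under duals, because $V^*\cong\bigwedge^{d-1}V\otimes{\det}^{m-1}\otimes\chi\inv$ and $\det=\bigwedge^dV$.

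\begin{proposition}\label{enough}
\begin{enumerate}
\item If $W\in\cC$ then $\dim_L\Hom_G(W,M)=\dim W$, and every $G$-map from $W$ to $M$ takes its values in $AD$.
\item Every finite-dimensional $G$-stable subspace of $M$ belongs to $\cC$, and hence is contained in $AD$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We first show that the covariants $x\mapsto\delta^jx$, $j\ge0$, span $\Hom_k(V,M)$ over $M$. If they do not, there is a nonzero row $u$ over $M$ such that
\begin{equation}\label{urel}
\sum_{i=1}^du_i\delta^jx_i=0\qquad\text{for all }j\ge0.
\end{equation}
Choose $u$ with the fewest nonzero entries and with one entry equal to $1$. The row $(\delta u_i-u_i\delta)$ also satisfies \eqref{urel} and has fewer nonzero entries. Hence each $u_i$ commutes with $\delta$, and for $u_i\ne0$ the element $\nu(u_i)$ lies in the centralizer of $\nu(\delta)$ in $F$. This centralizer is infinite cyclic. The degree homomorphism $F\to\Z$ is injective on it, since $\nu(\delta)$ has positive degree. In the relation $\sum u_ix_i=0$ two leading terms must coincide, so $\nu(u_i)x_i=\nu(u_l)x_l$ for some $i\ne l$. Comparison of degrees gives $\nu(u_i)=\nu(u_l)$, and so $x_i=x_l$, which is false.

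Thus $\Hom_k(V,M)$ has a basis over $M$ consisting of covariants with values in $A$ and weights in $\Gamma$. This property passes to tensor products. Indeed, suppose that bases $(y_j)$ and $(y'_l)$ for $W$ and $W'$ have the invertible matrices $T$ and $T'$ with respect to bases of $W$ and $W'$. Then the covariants $w\otimes w'\mapsto y_j(w)y'_l(w')$ have the invertible matrix $(T\otimes1)(1\otimes T')$. Weights can be adjusted by multiplying on the right by powers of $\delta$, and so
\begin{equation}\label{ample}
\dim_L\Hom_G(W,AD)=\dim W
\end{equation}
for $W=V^{\otimes n}\otimes\psi$. Equation \eqref{ample} is clearly inherited by direct sums. It is inherited by a submodule $W'$ and its quotient because of Lemma \ref{artin} and the exact sequence
\[
0\to\Hom_G(W/W',AD)\to\Hom_G(W,AD)\to\Hom_G(W',AD).
\]
Hence it holds throughout $\cC$. By Lemma \ref{artin} again, $\Hom_G(W,AD)$ is all of $\Hom_G(W,M)$.

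(2) Let $Q\subset M$ be finite-dimensional and $G$-stable. By (R3) there are finitely many $n$ such that the maps $\ev_n$ are defined on $Q$ and have no common kernel there. For each of them, the entries of the matrices in $\ev_n(Q)$ span a finite-dimensional $G$-stable subspace $Q_n$ of $\operatorname{Frac}\mathcal O_n$. The module $Q$ embeds in a direct sum of copies of these $Q_n$, so it is enough to show that $Q_n\in\cC$.

Since $\mathcal O_n$ is factorial, the ideal $\{f\in\mathcal O_n:fQ_n\subset\mathcal O_n\}$ is principal. It is $G$-stable, so a generator $f$ spans a submodule $kf$, and $Q_n\cong fQ_n\otimes(kf)^*$. Every finite-dimensional submodule of $\mathcal O_n$ lies in $\cC$, because $\mathcal O_n$ is a quotient of the tensor algebra on a sum of copies of $V$. Hence $Q_n\in\cC$.
\end{proof}

\section{A freeness theorem}\label{free}

A \emph{graded subfield} of $D$ is a $k$-subalgebra that is spanned by homogeneous elements and contains the inverses of its nonzero homogeneous elements. Such a subalgebra $K$ is $G$-stable. Just as for vector spaces, every graded $K$-module has a homogeneous basis, which can be chosen to contain any given nonzero homogeneous element. When $\Gamma$ is trivial a graded subfield is simply a skew subfield of $L$.

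\begin{theorem}\label{main}
Let $k$ be a field, let $d\ge2$ and let $G$ be a subgroup of $\GL(V)$. Then
\begin{enumerate}
\item $D$ is generated, as a graded subfield, by a family $(z_j)$ of homogeneous elements whose differentials are independent over $(M,\Dh)$;
\item $L$ is a free skew field over $k$;
\item the rank of $L$ is $|G|(d-1)+1$ if $G$ is finite, and is countably infinite otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a tree.} We construct a rooted tree, a listing of its nodes, and a subspace $E_\al$ of $A$ for each node $\al$. Write
\[
A_{<\al}=\bigoplus_{\beta<\al}E_\beta,\qquad A_{\le\al}=A_{<\al}\oplus E_\al .
\]
These spaces will be $G$-modules, and the quotient $S_\al=A_{\le\al}/A_{<\al}$ will be simple.

The first node is the root, and its subspace is $k$. Now take the nodes in the order listed. When $\al$ is reached, multiplication identifies $VE_\al$ with
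\[
VA_{\le\al}/VA_{<\al}\cong V\otimes S_\al .
\]
Choose a composition series of this module. Split $VE_\al$ into a direct sum of subspaces whose partial sums correspond to the terms of the series. These are the subspaces of the \emph{children} of $\al$, which we append in order to the end of the list.

If $\beta$ is a child of $\al$ then $A_{\le\beta}$ is the inverse image in $k\oplus VA_{\le\al}$ of a term of the chosen series. So it is a $G$-module and $S_\beta$ is simple. The nodes at distance $n$ from the root decompose $V^{\otimes n}$, whence $A=\bigoplus_\al E_\al$. Moreover
\begin{equation}\label{order}
E_\beta\subset VE_\al\quad\text{and}\quad VA_{<\al}\subset A_{<\beta}\qquad\text{if $\beta$ is a child of $\al$.}
\end{equation}
The $E_\al$ themselves need not be $G$-stable. The following dichotomy takes the place of complete reducibility.

\begin{lemma}\label{dichotomy}
For each node $\al$ the multiplication map $E_\al\otimes D\to M/A_{<\al}D$ is zero or injective.
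\end{lemma}

\begin{proof}
Identify $E_\al$ with $S=S_\al$. The kernel $I$ is a right $D$-submodule of $S\otimes D$ that is stable under the diagonal action of $G$. Suppose that $I\ne0$. The $G$-module $S\otimes D_\psi$ is a direct sum of copies of the simple module $S\otimes\psi$. For distinct $\psi\in\Gamma$ these simple modules have distinct determinants, since $\Gamma$ is torsion-free. Hence $I$ is the sum of its intersections with the spaces $S\otimes D_\psi$. On multiplying by a power of $\delta$ we find a nonzero $\kappa\in I\cap(S\otimes L)$.

By (R2) we may regard $\kappa$ as a series with coefficients in $S$. Let its leading term be $sg$, where $0\ne s\in S$ and $g\in F$. Choose $a_i\in kG$ such that the vectors $a_is$ form a basis of $S$. Since $G$ fixes $L$, the element $a_i\kappa$ of $I$ has leading term $(a_is)g$. No cancellation of leading terms can occur in a nontrivial combination $\sum(a_i\kappa)c_i$ with $c_i\in L$. The $a_i\kappa$ therefore form a basis of $S\otimes L$ over $L$, and $I=S\otimes D$.
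\end{proof}

We continue with the proof of the theorem. Call $\al$ \emph{inner} if the map in Lemma \ref{dichotomy} is injective, and \emph{outer} if it is zero. The root is inner. By \eqref{order}, the children of an outer node are outer. A \emph{boundary node} is an outer node whose parent is inner.

Let $E$ be the sum of the $E_\al$ over all inner nodes, and let $E_{<\al}=E\cap A_{<\al}$. Induction along the list shows that multiplication gives bijections
\begin{equation}\label{disjoint}
E_{<\al}\otimes D\to A_{<\al}D,\qquad E\otimes D\to AD.
\end{equation}
By clearing denominators we see that $E\otimes\Dh\to M$ is injective too.

\smallskip
\emph{Step 2: the generators.} We attach finitely many homogeneous elements of $D$ to each boundary node in turn. Let $K_\al$ be the graded subfield generated by the elements attached to nodes before $\al$. We maintain the condition
\begin{equation}\label{hyp}
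A_{<\al}\subset E_{<\al}K_\al,
\end{equation}
which is trivial at the root. Suppose that it holds at $\al$ and at all earlier nodes. If $\al$ is inner, it clearly holds at the next node. If $\al$ has an outer parent $\al'$, then $E_{\al'}\subset E_{<\al'}K_\al$ by \eqref{hyp} at the node following $\al'$. So by \eqref{order}
\[
E_\al\subset VA_{<\al'}K_\al\subset A_{<\al}K_\al=E_{<\al}K_\al,
\]
and again the condition holds at the next node.

Now let $\al$ be a boundary node. Put $K=K_\al$ and $N=E_{<\al}K$. Then $N=A_{<\al}K$, so $N$ is $G$-stable. Choose a homogeneous basis $(c_j)$ of $D$ as a left $K$-module, with $c_0=1$. By \eqref{disjoint},
\begin{equation}\label{split}
A_{\le\al}\subset A_{<\al}D=\bigoplus_jNc_j .
\end{equation}
The inclusion map of $A_{\le\al}$ is thus a finite sum $\sum_j\iota_jc_j$, where $\iota_j:A_{\le\al}\to N$. Since the sum in \eqref{split} is direct, $\iota_j$ is a covariant whose weight is the inverse of the weight of $c_j$. For $j\ne0$ it vanishes on $A_{<\al}\subset N$, and so it is a covariant on $S_\al$.

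The covariants $S_\al\to N$ with weights in $\Gamma$ span a graded right $K$-module. Let $(y_b)$ be a homogeneous basis of this module. By \eqref{split} the $y_b$ are independent over $D$. After right multiplication by powers of $\delta$ they become $G$-maps, so by Lemma \ref{artin} they are independent over $M$. Their number $\ell$ is therefore at most $\dim E_\al$. Expanding the $\iota_j$, $j\neq0$, in this basis, we obtain homogeneous elements $z_1,\dots,z_\ell$ of $D$, of weights inverse to those of $y_1,\dots,y_\ell$, such that
\begin{equation}\label{key}
e=\iota_0(e)+\sum_{b=1}^\ell y_b(e)z_b\quad(e\in E_\al),\qquad\text{with }\iota_0(e),\,y_b(e)\in E_{<\al}K_\al .
\end{equation}
Attach $z_1,\dots,z_\ell$ to $\al$. Then \eqref{hyp} holds at the next node. Let $(z_j)$ be the family of all the elements so attached.

\smallskip
\emph{Step 3: independence.} If $\beta$ is a child of an inner node $\al$ and $e\in E_\beta$, write $e=\sum_ix_ie^i$ with $e^i\in E_\al$, and put $\tilde e=\sum_i1\otimes x_i\otimes e^i\in B$. Then
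\begin{equation}\label{fox}
\partial e=\tilde e+\sum_ix_i\,\partial e^i .
\end{equation}
Fix a basis of each such $E_\beta$. The corresponding elements $\tilde e$ form a basis over $k$ of $1\otimes V\otimes E$. Since $E\otimes\Dh\to M$ is injective, they are independent over $(M,\Dh)$.

Let $B_0$ be the $(M,\Dh)$-bimodule generated by those $\tilde e$ that come from inner nodes. Let $B_\al$ be generated by $B_0$ and the $\tilde e$ that come from boundary nodes before $\al$. By \eqref{fox} and induction on degree,
\[
\partial E\subset B_0,\qquad \partial e\equiv\tilde e\pmod{B_0}\quad\text{for $e$ in the subspace of a boundary node.}
\]
We claim that the given basis of $B_0$, together with the differentials of the elements attached before $\al$, is a basis of $B_\al$.

Suppose that the claim holds at a boundary node $\al$. Then $\partial K_\al\subset B_\al$, because $K_\al$ is built from the earlier $z_j$ by ring operations and inversion inside $\Dh$. Hence $\partial(E_{<\al}K_\al)\subset B_\al$. Let $e_1,\dots,e_s$ be the chosen basis of $E_\al$. Differentiation of \eqref{key} gives
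\begin{equation}\label{triang}
\tilde e_a\equiv\sum_{b=1}^\ell y_b(e_a)\,\partial z_b\pmod{B_\al},\qquad a=1,\dots,s.
\end{equation}
The $s\times\ell$ matrix $Y=[y_b(e_a)]$ has rank $\ell$ over $M$. If $\ell<s$ then a nonzero row $u$ over $M$ satisfies $uY=0$. This gives $\sum u_a\tilde e_a\in B_\al$, contrary to the independence of the $\tilde e$. Thus
\begin{equation}\label{count}
\ell=\dim E_\al
\end{equation}
and $Y$ is invertible. By \eqref{triang}, modulo $B_\al$ the column $(\partial z_b)$ is $Y\inv$ times the column $(\tilde e_a)$. The claim therefore holds at the next node, and so at all nodes. In particular the $\partial z_j$ are independent over $(M,\Dh)$.

\smallskip
\emph{Step 4: generation.} Let $K$ now be the graded subfield generated by all the $z_j$. By \eqref{hyp}, $AK=EK$. Choose a homogeneous basis $(c_j)$ of $D$ as a left $K$-module, with $c_0=1$. By \eqref{disjoint},
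\[
AD=\bigoplus_j(AK)c_j,
\]
and each summand is a left $A$-module. The projection $\pi$ onto the summand $AK$ is thus left $A$-linear, and $\pi(1)=1$.

Let $r\in D$ be homogeneous and let $Q$ be the subspace given by Lemma \ref{rigid}. By Proposition \ref{enough}, $AQ\subset AD$. Hence $\pi$ is defined on $AQ$, and Lemma \ref{rigid} shows that $\pi(r)=r$. So $r\in EK\cap D$, which equals $K$ by \eqref{disjoint}. We conclude that $K=D$, and (1) is proved.

\smallskip
\emph{Step 5: from $D$ to $L$.} If $\Gamma$ is trivial then $D=L$, and (2) follows from Lemma \ref{criterion}.

Suppose that $\Gamma$ is infinite. By (1) the weights of the $z_j$ generate $\Gamma$. The substitutions $z_i\mapsto z_i\inv$ and $z_i\mapsto z_iz_j^{\pm1}$, $i\ne j$, preserve the properties in (1), since they transform the differentials invertibly over $(M,\Dh)$. By the Euclidean algorithm, finitely many of them produce a generator $t$ of weight $\chi$. Multiply each other generator on the right by a power of $t$ to make it invariant, and call the results $w_j$. The family consisting of $t$ and the $w_j$ still has the properties in (1).

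Let $L_0\subset L$ be the skew field generated by the elements
\[
w_{j,n}=t^{-n}w_jt^n\qquad(n\in\Z).
\]
Conjugation by $t$ preserves $L_0$, so $\bigoplus_nL_0t^n$ is a graded subfield. It contains $t$ and the $w_j$, and so it equals $D$. Hence $L_0=L$.

Modulo the $(M,\Dh)$-bimodule generated by $\partial t$ we have $\partial w_{j,n}\equiv t^{-n}(\partial w_j)t^n$. A relation among the $\partial w_{j,n}$ over $(L,L)$ therefore gives, for each $j$, an equation
\[
\sum_n\sum_ia_{n,i}t^{-n}\otimes t^nb_{n,i}=0\quad\text{in }M\otimes\Dh,\qquad a_{n,i},b_{n,i}\in L.
\]
The sum of the spaces $Lt^{-n}$ is direct, so $\sum_ia_{n,i}\otimes b_{n,i}=0$ for each $n$, and the relation is trivial. By Lemma \ref{criterion} the $w_{j,n}$ are free. This proves (2).

\smallskip
\emph{Step 6: the rank.} Let $\epsilon_n=\dim(E\cap V^{\otimes n})$, and let $b_n$ be the number of $z_j$ attached to nodes at distance $n$ from the root. By \eqref{count},
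\begin{equation}\label{schreier}
\epsilon_0=1,\qquad\epsilon_{n+1}+b_{n+1}=d\epsilon_n .
\end{equation}
If $E$ is finite-dimensional, it follows that there are $(d-1)\dim E+1$ elements $z_j$.

Let $R_n$ be the image of $kG$ in $\End(k\oplus V\oplus\dots\oplus V^{\otimes n})$. It is a cyclic module in $\cC$. Its dual consists of the restrictions to $G$ of the polynomials of degree at most $n$ on $\End V$. Thus $\dim R_n\le(n+1)^{d^2}$. Furthermore $R_n=kG$ for large $n$ if $G$ is finite, while $\dim R_n\to\infty$ if $G$ is infinite. By Proposition \ref{enough}, the elements of $M$ annihilated by the kernel of $kG\to R_n$ form a right vector space over $L$ of dimension $\dim R_n$. This space lies in $AD$ and contains all polynomials of degree at most $n$.

One consequence is that $\epsilon_0+\dots+\epsilon_n\le(n+1)^{d^2}$. If $E$ were infinite-dimensional and only finitely many $b_n$ were nonzero, then \eqref{schreier} would make $\epsilon_n$ grow like $d^n$. So if $E$ is infinite-dimensional there are infinitely many $z_j$.

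If $G$ is finite then $\Gamma$ is trivial, and for large $n$ the space just described is all of $M$. Hence $M=AL$ and $\dim E=\dim_LM=|G|$, so the rank is $|G|(d-1)+1$. If $G$ is infinite and $\Gamma$ is trivial then $\dim E=\dim_LAL\ge\dim R_n$ for all $n$, and the rank is infinite. If $\Gamma$ is infinite there are in any case at least two $z_j$. There is then at least one $w_j$, and the family $(w_{j,n})$ is infinite. All these families are countable, and (3) follows.
\end{proof}

\begin{remark}
(1) Let $G$ be the group of order two that interchanges $x_1$ and $x_2$. If the characteristic is not $2$, we may take $E=\operatorname{span}\{1,v\}$ in the notation of \eqref{AYcoord}, and the construction gives the free generators $u$, $v^2$, $v\inv uv$.

In characteristic $2$ put $s=x_1+x_2$ and take $E=\operatorname{span}\{1,x_1\}$. The boundary nodes correspond to $s$, $sx_1$ and $x_1^2$, and equations of the form \eqref{key} for them are
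\[
s=z_1,\qquad sx_1=x_1z_1+z_2,\qquad x_1^2=x_1z_1\inv(z_1^2+z_2)+z_3,
\]
where $z_2=x_1x_2+x_2x_1$ and $z_3=(x_1\inv+x_2\inv)\inv s$. An invertible rational substitution in each case now shows that, over every field,
\[
x_1+x_2,\qquad x_1x_2+x_2x_1,\qquad(x_1\inv+x_2\inv)\inv
\]
are free generators of the symmetric rational functions of two variables.

\smallskip\noindent
(2) The rational invariants determine the Zariski closure of the group. Suppose that $G\subset G'\subset\GL(V)$ have the same invariants $L$. Let $W$ be the space of polynomials of degree at most $n$ on $\End V$, on which both groups act by translation. By Proposition \ref{enough}, $\Hom_{G'}(W,M)$ and $\Hom_G(W,M)$ have the same dimension over $L$, so they coincide. The same proposition, with Lemma \ref{artin}, shows that every $G$-submodule of $W$ is an intersection of kernels of $G$-maps into $M$. It is therefore $G'$-stable. Applying this to the polynomials that vanish on $G$, we see that $G$ is dense in $G'$.
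\end{remark}

\section{Analytic functions}\label{analytic}

In this section $k=\C$ and $\M^d=\bigcup_n\Mat_n(\C)^d$. Following \cite{AY}, an \emph{nc-domain} is a subset of $\M^d$ that is open at each level and closed under direct sums and unitary conjugation. An \emph{nc-function} on it preserves the size of matrices and respects direct sums and similarities. For $\ga\in\GL(V)$ and $x\in\M^d$ we write $x^\ga$ for the tuple of values at $x$ of the linear forms $\ga(x_1),\dots,\ga(x_d)$.

The two matrix identities on which the next proof rests appear in \cite[Section 4]{DV}. What we add is their consequence for analytic functions.

\begin{theorem}\label{anal}
Let $G\subset\GL_d(\C)$ be finite and let $N=|G|(d-1)+1$. There exist a nonempty $G$-invariant nc-domain $\U\subset\M^d$, defined by the invertibility of one matrix of polynomials, and a rational map $S:\U\to\M^N$ with the following property. For every $G$-invariant nc-domain $\Delta\subset\U$ there is an nc-domain $\Omega\subset\M^N$ containing $S(\Delta)$ such that $\Phi\mapsto\Phi\circ S$ is a bijection from the analytic nc-functions on $\Omega$ onto the $G$-invariant analytic nc-functions on $\Delta$.
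\end{theorem}

\begin{proof}
By Maschke's theorem we may choose every $E_\al$ to be a submodule. The inclusion of a boundary space $E_\al$ in $E_{<\al}\otimes L$ then lies in $\Hom_G(E_\al,E_{<\al})\otimes L$. So \eqref{key} holds with $\iota_0=0$ on $E_\al$ and with $(y_b)$ a basis of $\Hom_G(E_\al,E_{<\al})$ over $\C$. Let $z=(z_1,\dots,z_N)$ be the resulting free generators of $L$.

Let $e_1=1,e_2,\dots,e_g$ be a basis of $E$, where $g=|G|$. It is also a right basis of $M$ over $L$, so left multiplication gives a homomorphism $\lambda:M\to\Mat_g(L)$. By \eqref{key} the entries of the matrices $X_i(z)=\lambda(x_i)$ are affine functions of $z$, and each $z_j$ is a linear combination of these entries.

The matrix $T=[\ga(e_l)]_{\ga\in G,\,l\le g}$ is invertible over $M$, by Lemma \ref{artin} for the regular representation. Applying each $\ga\in G$ to the equations $x_ie_l=\sum_je_jX_i(z)_{jl}$ we find that
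\begin{equation}\label{first}
X_i(z)=T\inv\diag\big(\ga(x_i)\big)_{\ga\in G}\,T .
\end{equation}
Let $\U$ be the set of $x\in\M^d$ at which $T(x)$ is invertible. It is $G$-invariant and closed under similarity, and it is nonempty by (R3). Equation \eqref{first} expresses the $z_j$ as the components of a $G$-invariant rational map $S:\U\to\M^N$.

The first column of $\lambda(z_j)$ is $(z_j,0,\dots,0)$. Because the $z_j$ are free, this is a rational identity in $N$ independent variables. By (R3) it gives, for $\zeta\in\Mat_n(\C)^N$ with $X(\zeta)\in\U$,
\begin{equation}\label{second}
S(X(\zeta))\,J=J\zeta,
\end{equation}
where $J$ is the inclusion of $\C^n$ as the first summand of $(\C^n)^g$.

Let $\Delta'\subset\U$ be the set of points similar to points of $\Delta$. An invariant analytic nc-function $\ph$ on $\Delta$ extends uniquely to one on $\Delta'$, by $\ph(s\inv xs)=s\inv\ph(x)s$. Put
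\[
\Omega=\{\zeta\in\M^N:X(\zeta)\in\Delta'\}.
\]
This is an nc-domain closed under similarity. It contains $S(\Delta')$, since by \eqref{first} the point $X(S(x))$ is similar to $\bigoplus_\ga x^\ga$. If $\Phi$ is an analytic nc-function on $\Omega$ then $\Phi\circ S$ is clearly an invariant analytic nc-function.

Conversely, given $\ph$, define an analytic nc-function on $\Omega$ by
\begin{equation}\label{Phi}
\Phi(\zeta)=J^*\ph(X(\zeta))J .
\end{equation}
For $x\in\Delta$, equation \eqref{first} and the invariance of $\ph$ give
\[
\ph(X(S(x)))=T(x)\inv\big(1_g\otimes\ph(x)\big)T(x).
\]
Every block of the column $T(x)J$ is the identity matrix, so $(1_g\otimes\ph(x))T(x)J=T(x)J\ph(x)$. Hence $\Phi(S(x))=\ph(x)$.

Finally, let $\Phi$ be any nc-function on $\Omega$ with $\Phi\circ S=\ph$ on $\Delta$, and hence on $\Delta'$. For $\zeta\in\Omega$ put $\zeta'=S(X(\zeta))\in\Omega$. By \eqref{second} the matrix $\left[\begin{smallmatrix}1&J\\0&1\end{smallmatrix}\right]$ commutes with $\zeta'\oplus\zeta$, and so it commutes with $\Phi(\zeta')\oplus\Phi(\zeta)$. Thus
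\[
J\Phi(\zeta)=\Phi(\zeta')J=\ph(X(\zeta))J,
\]
and $\Phi$ is given by \eqref{Phi}.
\end{proof}

For the group that interchanges two variables, $\U$ is the set on which $x_1-x_2$ is invertible and $S=(u,v^2,v\inv uv)$. For symmetric functions of $d$ variables the theorem supplies $d!\,(d-1)+1$ coordinates. It says nothing about the points outside $\U$, which for $d=2$ are studied in \cite{AMY}.

One question remains between Theorem \ref{main} and the nonlinear counterexample of \cite{DV}. If $G$ is a finite group of \emph{polynomial} automorphisms of $A$, not necessarily linear, must $M^G$ be free? The proof above needs a flag of $G$-modules that satisfies \eqref{order}, and we do not know of a substitute for it in that generality.

\begin{thebibliography}{99}

\bibitem{AMY} J. Agler, J. E. McCarthy and N. J. Young, Non-commutative manifolds, the free square root and symmetric functions in two non-commuting variables, {\em Trans. London Math. Soc.} {\bf 5} (2018) 132--183.

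\bibitem{AY} J. Agler and N. J. Young, Symmetric functions of two noncommuting variables, {\em J. Funct. Anal.} {\bf 266} (2014) 5709--5732.

\bibitem{amitsur} S. A. Amitsur, Rational identities and applications to algebra and geometry, {\em J. Algebra} {\bf 3} (1966) 304--359.

\bibitem{cohnSF} P. M. Cohn, {\em Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.

\bibitem{cohnFIR} P. M. Cohn, {\em Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{CR} P. M. Cohn and C. Reutenauer, A normal form in free fields, {\em Canad. J. Math.} {\bf 46} (1994) 517--531.

\bibitem{CPT} D. Cushing, J. E. Pascoe and R. Tully-Doyle, Free functions with symmetry, arXiv:1409.1951.

\bibitem{DV} H. Derksen and J. Vol\v{c}i\v{c}, Invariants of finite groups acting on (free) skew fields, arXiv:2512.03223.

\bibitem{KVV} D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, Noncommutative rational functions, their difference-differential calculus and realizations, {\em Multidimens. Syst. Signal Process.} {\bf 23} (2012) 49--77.

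\bibitem{khar} V. K. Kharchenko, Algebras of invariants of free algebras, {\em Algebra i Logika} {\bf 17} (1978) 478--487.

\bibitem{KPPV} I. Klep, J. E. Pascoe, G. Podlogar and J. Vol\v{c}i\v{c}, Noncommutative rational functions invariant under the action of a finite solvable group, {\em J. Math. Anal. Appl.} {\bf 490} (2020) 124341.

\bibitem{lane} D. R. Lane, {\em Free algebras of rank two and their automorphisms}, Ph.D. thesis, University of London, 1976.

\bibitem{lewin69} J. Lewin, Free modules over free algebras and free group algebras: the Schreier technique, {\em Trans. Amer. Math. Soc.} {\bf 145} (1969) 455--465.

\bibitem{lewin74} J. Lewin, Fields of fractions for group algebras of free groups, {\em Trans. Amer. Math. Soc.} {\bf 192} (1974) 339--346.

\bibitem{lu} J. Lu, On some Lie group invariant noncommutative functions, arXiv:2610.37185.

\bibitem{miyata} T. Miyata, Invariants of certain groups I, {\em Nagoya Math. J.} {\bf 41} (1971) 69--73.

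\bibitem{saltman} D. J. Saltman, Noether's problem over an algebraically closed field, {\em Invent. Math.} {\bf 77} (1984) 71--84.

\bibitem{schofield} A. H. Schofield, {\em Representations of Rings over Skew Fields}, London Math. Soc. Lecture Note Series {\bf 92}, Cambridge University Press, 1985.

\bibitem{swan} R. G. Swan, Invariant rational functions and a problem of Steenrod, {\em Invent. Math.} {\bf 7} (1969) 148--158.

\bibitem{wolf} M. C. Wolf, Symmetric functions of non-commutative elements, {\em Duke Math. J.} {\bf 2} (1936) 626--637.

\end{thebibliography}
\end{document}
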